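\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{array}

\newtheorem{example}{Example}[section]
\newtheorem{note}[example]{Note}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{definition}[example]{Definition}
\newtheorem{lemma}[example]{Lemma}

\def\Proof{\noindent \it Proof -- \rm}
\def\qed{\hfill$\square$\bigskip}
\def\SG{{\mathfrak S}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\OO{{\mathcal O}}
\def\Std{\operatorname{Std}}
\def\len{\operatorname{len}}
\def\inv{\operatorname{inv}}
\def\Wr{\operatorname{wr}}

\title[Denominators of the multi-type exclusion process]%
{The least common denominator\\ of the multi-type exclusion process\\
and a weighted inversion number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We determine the least common denominator of the stationary probabilities of
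the asymmetric exclusion process with $L$ distinct particles on a ring, a
question left open by Martin [Electron. J. Probab. 25 (2020)]. It is an explicit
product of binomial coefficients and cyclotomic polynomials. The exponent of
each cyclotomic factor is the extreme value of a weighted inversion number on
residue-preserving permutations.
\end{abstract}

\keywords{Exclusion process, nonsymmetric Macdonald polynomials, roots of unity,
permutation statistics}

\subjclass[2020]{05E05; 05A05; 20C08; 60K35}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The stationary probabilities of the multi-type asymmetric exclusion process on a
ring are rational functions of the asymmetry parameter $t$. They have been
described by multi-line queues \cite{FM,Mar}, by matrix products \cite{PEM}, and
as specializations of nonsymmetric Macdonald polynomials \cite{CGW,CMW}. The
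basic case is that of $L$ distinct particles on $L$ sites, since all other
systems on the same ring are projections of this one.

Improving on a formula of Cantini, de Gier and Wheeler \cite{CGW}, Martin
\cite[Section~1.2]{Mar} proved that these $L!$ probabilities have the common
denominator
\begin{equation}
\label{martin}
\binom L1\binom L2\cdots\binom L{L-1}\ [2]_t!\,[3]_t!\cdots[L-1]_t!\,.
\end{equation}
He pointed out that it need not be optimal, and found a superfluous factor
$1+t$ for $L=4$. As far as we know, no smaller general denominator has been
given since.

We compute the least common denominator $D_L$ for all $L$
(Theorem~\ref{main}). Its degree is asymptotic to $L^3/16$, against $L^3/6$
for~(\ref{martin}), and it contains $1+t$ with the exponent
$\lfloor\lceil L/2\rceil^2/4\rfloor$. Up to the binomial coefficients, $D_L$ is
equal to $[L-1]_t!$ for $L\le6$, but this pattern breaks down at $L=7$.

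The poles at the primitive $d$th roots of unity are governed by an inversion
number weighted by residues modulo $d$. This statistic comes from the grading of
the algebras of Khovanov--Lauda and Rouquier \cite{KL,Rou}, and the operators of
Section~\ref{secbases} are modelled on the isomorphisms between these algebras
and Hecke algebras \cite{BK,Rou}, although we shall not need these results. The
statistic gives an upper bound on the order of the poles. A lower bound is
obtained by gathering the letters of equal residue around the ring. A
combinatorial inequality shows that the two bounds coincide.

{\footnotesize \it Notations. \rm Our $t$ is the $q$ of \cite{Mar}. We set
$[k]_t=1+t+\dots+t^{k-1}$, $[k]_t!=[1]_t\cdots[k]_t$ and $u_+=\max(u,0)$. The
$d$th cyclotomic polynomial is $\Phi_d$, and $\chi(P)$ is $1$ if $P$ is true and
$0$ otherwise. The group $\SG_n$ acts on $\{0,\dots,n-1\}$, and a permutation
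$\sigma$ is identified with the word $\sigma(0)\cdots\sigma(n-1)$. The $i$th
letter of a word $w$ is $w_i$.
}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}

\subsection{The exclusion process}

The states are the words $\eta\in\SG_L$. For each $i$ modulo $L$, the letters
$\eta_i$ and $\eta_{i+1}$ are exchanged at rate $1$ if $\eta_i<\eta_{i+1}$, and
at rate $t$ otherwise (the opposite order on letters is used in \cite{Mar}). Let
$\pi(\eta)\in\Q(t)$ be the stationary probability of $\eta$.

\begin{definition}
The \textbf{least common denominator} $D_L$ is the generator, with positive
leading coefficient, of the ideal of all $D\in\Z[t]$ such that
$D\,\pi(\eta)\in\Z[t]$ for every $\eta$.
\end{definition}

Let $b_L=\prod_{K=1}^{L-1}\binom LK$. We know that $D_L$
divides~(\ref{martin}). At $t=0$, some state has probability exactly $1/b_L$
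\cite[Section~5]{FM}. Since $\Phi_d(0)=1$ for $d\ge2$, it follows that
\begin{equation}
\label{defeps}
D_L=b_L\prod_{d=2}^{L-1}\Phi_d(t)^{\epsilon_d}
\end{equation}
for some integers $\epsilon_d\ge0$, which we have to compute.

\subsection{Nonsymmetric Macdonald polynomials at $q=1$}

Let $s_i$ exchange $x_i$ and $x_{i+1}$ in $\Q(t)[x]=\Q(t)[x_1,\dots,x_L]$, and
let $\partial_i=(x_i-x_{i+1})^{-1}(1-s_i)$. The operators
\begin{equation}
\label{defT}
T_i=ts_i+(1-t)x_{i+1}\partial_i\qquad(1\le i<L)
\end{equation}
satisfy the braid relations and $(T_i-t)(T_i+1)=0$, so that $T_g$ is defined for
all $g\in\SG_L$. Set $\omega f=f(x_L,x_1,\dots,x_{L-1})$, and
\begin{equation}
\Omega f=x_1f(x_2,\dots,x_L,x_1),\qquad
Y_i=t^{L-i}\,T_i^{-1}\cdots T_{L-1}^{-1}\,\omega\,T_1\cdots T_{i-1}.
\end{equation}
All these operators commute with multiplication by symmetric polynomials.

For $\mu\in\N^L$, let $\Std(\mu)\in\SG_L$ be the word $w$ such that, for $i<j$,
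one has $w_i<w_j$ iff $\mu_i\le\mu_j$. Set
$\mu^+=(\mu_L+1,\mu_1,\dots,\mu_{L-1})$ and
\begin{equation}
\len(\mu)=\sum_{i<j}\bigl(|\mu_i-\mu_j|-\chi(\mu_i>\mu_j)\bigr).
\end{equation}
The move $\mu\mapsto\mu^+$ preserves this length, and brings the last letter of
$\Std(\mu)$ to the front. If $\mu_i>\mu_{i+1}$, the move $\mu\mapsto s_i\mu$
increases the length by one, and exchanges the corresponding letters of
$\Std(\mu)$. Every $\mu$ is reached from $0$ by such moves.

Let $E_\mu$ be the nonsymmetric Macdonald polynomial, specialized at $q=1$. We
shall use the following standard properties \cite{Ch,Kn,Sa} (see also
\cite{HHL}). The polynomial $E_\mu$ is homogeneous, and by triangularity for the
Bruhat order,
\begin{equation}
\label{tri}
E_\mu=x^\mu+\sum_{\len(\lambda)<\len(\mu)}a_{\lambda\mu}(t)\,x^\lambda.
\end{equation}
If $w=\Std(\mu)$ and $m=w_i-w_{i+1}$, then
\begin{equation}
\label{eigen}
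Y_iE_\mu=t^{w_i}E_\mu,\qquad \Omega E_\mu=E_{\mu^+},
\end{equation}
\begin{equation}
\label{inter}
\Bigl(T_i+\frac{1-t}{1-t^m}\Bigr)E_\mu=
\begin{cases}
E_{s_i\mu}&\text{if $m>0$},\\[1mm]
\dfrac{(t-t^m)(1-t^{m+1})}{(1-t^m)^2}\,E_{s_i\mu}&\text{if $m<0$}.
\end{cases}
\end{equation}
The last coefficient is zero for $m=-1$, in particular when $\mu_i=\mu_{i+1}$.

Let $\delta=(L-1,\dots,1,0)$, regarded both as a vector and as a permutation. By
\cite{CGW,CMW}, the $L!$ stationary probabilities are the rational functions
\begin{equation}
\label{asep}
b_L^{-1}\,(T_gE_\delta)(1,\dots,1),\qquad g\in\SG_L.
\end{equation}

Finally, let $e_K$ be the elementary symmetric polynomial, $1\le K\le L$, and
let $\mu^{(K)}$ be obtained from $\mu$ by adding $1$ at the positions of the $K$
greatest letters of $\Std(\mu)$. Then $\Std(\mu^{(K)})=\Std(\mu)$,
$\len(\mu^{(K)})=\len(\mu)+K(L-K)$, and
\begin{equation}
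\label{fact}
e_KE_\mu=E_{\mu^{(K)}}.
\end{equation}
This factorization is due to Alexandersson and Sawhney \cite{AS}. It can be
checked as follows. The $E_\lambda$, where $\lambda$ consists of $K$ ones and
$L-K$ zeros, form a basis of the span of the squarefree monomials of degree $K$,
and have distinct joint eigenvalues. As $e_K$ has the same eigenvalues as $1$,
we get~(\ref{fact}) for $\mu=0$. The identity is then preserved by the two
moves.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A weighted inversion number}

From now on, we fix $d$ with $2\le d<L$, and write
\begin{equation}
L=nd+\ell,\qquad 0\le\ell<d,\qquad N=n+1.
\end{equation}
The \emph{color} of an integer is its residue modulo $d$. Two words \emph{have
the same colors} if they are congruent letter by letter. Let $({\bf u}_a)$ be an
orthonormal family indexed by $\Z/d\Z$, and set
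\begin{equation}
\label{cartan}
C(a,b)=\langle{\bf u}_a-{\bf u}_{a+1},{\bf u}_b-{\bf u}_{b+1}\rangle
=2\chi(a\equiv b)-\chi(a\equiv b+1)-\chi(a\equiv b-1).
\end{equation}
Our statistic is
\begin{equation}
\gamma(w)=\frac12\sum_{i<j,\ w_i>w_j}C(w_i,w_j)\qquad(w\in\SG_L).
\end{equation}
We need the maximum of $-\gamma$ on the \emph{color-preserving} permutations,
that is, those satisfying $\sigma(a)\equiv a$ for all $a$. For $L=5$ and $d=2$,
they are distributed as follows.
\begin{equation}
\begin{array}{|c|l|}
\hline
-\gamma&\\
\hline\hline
0&01234\ \ 03412\ \ 23014\\
1&01432\ \ 03214\ \ 21034\ \ 23410\ \ 41230\ \ 43012\\
2&21430\ \ 41032\ \ 43210\\
\hline
\end{array}
\end{equation}

\begin{definition}
Let $n_j=N$ for $0\le j\le\ell$, and $n_j=n$ for $\ell<j<d$. A sequence of
integers $(p_0,\dots,p_{d-1};\nu)$ is \textbf{admissible} if $0\le p_j\le n_j$
and
\begin{equation}
\label{adm}
\sum_{j\le\ell}p_j\equiv\nu\pmod N,\qquad \sum_{j>\ell}p_j\equiv-\nu\pmod n.
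\end{equation}
Its \textbf{value} is $\sum_jp_j(n_j-p_j)-|\nu|$. We denote by $M$ the greatest
value of an admissible sequence.
\end{definition}

We call $\{j\le\ell\}$ and $\{j>\ell\}$ the two \emph{ranges}, of moduli $N$ and
$n$. Observe that $M$ is even. Indeed, $p_j(n_j-p_j)$ is even in the range of odd
modulus, and has the parity of $p_j$ in the other range, where the sum of the
$p_j$ has the parity of $\nu$.

\begin{theorem}
\label{thineq}
If $\sigma\in\SG_L$ is color-preserving, then $-2\gamma(\sigma)\le M$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{The writhe of two permutations}

For a word $z$ of $2n$ distinct numbers, let
\begin{equation}
W(z)=-\sum_{i<j,\ z_i>z_j}(-1)^{i+j}.
\end{equation}
For $\alpha,\beta\in\SG_n$, define
\begin{equation}
\label{defwr}
\Wr(\alpha,\beta)=W\bigl(2\alpha(0),\,2\beta(0)+1,\,\dots,\,
2\alpha(n-1),\,2\beta(n-1)+1\bigr).
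\end{equation}
This is a variant of the writhe of a grid diagram, and the function $h$ below is
the usual winding number of such a diagram (see \cite{OSS}). For
$0\le r,P\le n$, set
\begin{equation}
\Gamma(r,P)=\min(r,P)\,\bigl(n-\max(r,P)\bigr),
\end{equation}
so that $\Gamma(r,P)=\Gamma(n-r,n-P)\le r(n-r)$.

\begin{lemma}
\label{lemwr}
Let $r_0,\dots,r_{n-1}\in\{0,\dots,n\}$ satisfy
$r_x\equiv\beta(x)-\alpha(x)\pmod n$, and write $\sum_xr_x=pn$. Let $S$ be a set
of $p$ indices and $P\in\{0,\dots,n\}$ be such that $r_x\ge P$ for $x\in S$, and
$r_x\le P$ for $x\notin S$. Then
\begin{equation}
\label{eqwr}
\Wr(\alpha,\beta)\le\sum_{x\notin S}r_x=\frac1n\sum_x\Gamma(r_x,P)
\le\frac1n\sum_xr_x(n-r_x).
\end{equation}
\end{lemma}

\Proof
The equality holds because both sides are $\sum_x\min(r_x,P)-pP$, so that only
the first inequality has to be proved. For $-1\le x<n$ and $0\le y\le n$, let
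\begin{equation}
h(x,y)=\sum_{x'\le x}g_{x'}(y),\qquad
g_x(y)=\chi(\alpha(x)<y)-\chi(\beta(x)<y).
\end{equation}
The sum of $(-1)^{i+j}$ over all pairs $i<j$ is $-n$. Hence $W-n$ is the same
sum taken over the non-inversions. Grouping these by their second letter, we get
\begin{equation}
\label{wrh}
\Wr(\alpha,\beta)=\sum_xh(x-1,\alpha(x))-\sum_xh(x,\beta(x)+1).
\end{equation}
Since $g_x(0)=g_x(n)$, we can regard $y$ as an element of $\Z/n\Z$.

Let $\tilde r_x=r_x-n\chi(x\in S)$, and add to each function $g_x$ the integer
constant $(\tilde r_x-\beta(x)+\alpha(x))/n$. These constants have sum zero.
Thus $\sum_xg_x(y)$ is still zero, and $h$ is modified by a function of $x$
vanishing at $-1$ and at $n-1$, which does not affect~(\ref{wrh}). Now $g_x$
takes at most two values, which are consecutive integers, and its sum over
$\Z/n\Z$ is $\tilde r_x$. So $g_x\le0$ for $x\in S$, while for $x\notin S$ it is
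the indicator function of a set of $r_x$ elements.

Each $y$ occurs exactly once in each sum of~(\ref{wrh}). Its contribution is a
difference of two partial sums of the sequence $(g_x(y))_x$, whose total is
zero. It is therefore at most the sum of the positive terms of this sequence.
Summing over $y$ gives $\sum_{x\notin S}r_x$.
\qed

When $\alpha$ is the identity, $\Wr(\alpha,\beta)$ is
$\sum_x|\beta(x)-x|-\inv(\beta)$, and this argument contains the inequality
$\sum_x|\beta(x)-x|\le2\inv(\beta)$ of Diaconis and Graham \cite{DG}. We also
need a version in which the last position is singled out.

\begin{lemma}
\label{lemmark}
Let $\alpha,\beta\in\SG_N$. Let $c$, $\alpha'(x)$ and $\beta'(x)$ be the
remainders modulo $N$ of $\beta(n)-\alpha(n)$, $\alpha(x)-\alpha(n)$ and
$\beta(x)-\beta(n)$. For $x<n$, define $\rho_x\in\{1,\dots,n\}$ by
$\rho_x\equiv\beta'(x)-\alpha'(x)+c\pmod n$. Then
\begin{equation}
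\label{eqmark}
\Wr(\alpha,\beta)\le\frac1n\sum_{x<n}\Psi(\rho_x,c),\qquad
\Psi(\rho,c)=\max\bigl(n,\ \rho(N-\rho)-|\rho-c|\bigr).
\end{equation}
\end{lemma}

\Proof
Exchanging two letters which are consecutive in value changes $W$ by $\pm1$.
Making the greatest letter the smallest one changes $W$ by $-1$ if its position
is odd, and by $+1$ if it is even. In particular, $\Wr$ does not change if we add
the same constant to $\alpha$ and $\beta$ modulo $N$. We can thus assume that
$\alpha(n)=0$ and $\beta(n)=c$.

Erase the last two letters $0$ and $2c+1$ of the word defining
$\Wr(\alpha,\beta)$. The signs of their inversions cancel, so $W$ is unchanged.
With $a_y=2y$ and $b_y=2y+1$, the remaining letters are, in increasing order,
\begin{equation}
(b_0,a_1),\ \dots,\ (b_{c-1},a_c),\quad(a_{c+1},b_{c+1}),\ \dots,\ (a_n,b_n).
\end{equation}
Exchanging the two values in each of the first $c$ pairs, we obtain the pattern
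of the word of a pair $\hat\alpha,\hat\beta\in\SG_n$. Here $\hat\alpha=\alpha-1$
and $\hat\beta=\beta-\chi(\beta>c)$, so that
$\hat\beta(x)-\hat\alpha(x)\equiv\rho_x\pmod n$. If we exchange instead the
values in the last $n-c$ pairs, and then make the smallest letter the greatest,
we obtain the pair $(\hat\alpha,\hat\beta-1)$, the subtraction being modulo $n$.
Hence
\begin{equation}
\label{del}
\Wr(\alpha,\beta)\le\Wr(\hat\alpha,\hat\beta)+c,\qquad
\Wr(\alpha,\beta)\le\Wr(\hat\alpha,\hat\beta-1)+N-c.
\end{equation}

Write $\sum\rho_x=pn$, and let $P$ be the $p$th greatest of the $\rho_x$.
Suppose that $P\ge c$. By the first bound in~(\ref{del}) and Lemma~\ref{lemwr},
it is enough to check that
\begin{equation}
\label{GP}
\Gamma(\rho,P)+c\le\Psi(\rho,c)\qquad(1\le\rho\le n).
\end{equation}
For $\rho\ge c$, the left-hand side is at most
$\rho(n-\rho)+c=\rho(N-\rho)-(\rho-c)$. For $\rho<c$, it is at most
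$\rho(n-c)+c=\rho(N-\rho)-(\rho-1)(c-\rho)$. This is $n$ if $\rho=1$, and at most
$\rho(N-\rho)-(c-\rho)$ otherwise.

If $P<c$, we use the second bound in~(\ref{del}), and apply Lemma~\ref{lemwr} to
the numbers $\rho_x-1$, $p-1$ and $P-1$. Since
$\Gamma(\rho-1,P-1)=\Gamma(N-\rho,N-P)$ and $\Psi(\rho,c)=\Psi(N-\rho,N-c)$, we
conclude by~(\ref{GP}) applied to $N-\rho$, $N-P$ and $N-c$.
\qed

\subsection{Proof of Theorem~\ref{thineq}}

Write $\sigma(j+dx)=j+d\,\sigma_j(x)$ for $0\le j<d$. Then $\sigma_j\in\SG_N$ for
$j<\ell$, and $\sigma_j\in\SG_n$ for $j\ge\ell$. In the latter case, we set
$\sigma_j(n)=n$ when needed, which creates no inversion. Expanding the scalar
product~(\ref{cartan}) in coordinates, we find
\begin{equation}
\label{sumwr}
-2\gamma(\sigma)=\Wr(\sigma_0,\sigma_{d-1})
+\sum_{j=1}^{d-1}\Wr(\sigma_{j-1},\sigma_j).
\end{equation}
We give the index $j=0$ to the first term, and set $\sigma_{-1}=\sigma_{d-1}$.
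Its arguments come in the opposite order. This is harmless, since the last bound
in~(\ref{eqwr}) is invariant under $r\mapsto n-r$, and the
bound~(\ref{eqmark}) under $(\rho,c)\mapsto(N-\rho,N-c)$.

Suppose first that $\ell=0$. By Lemma~\ref{lemwr}, there is an $x$ such that
$-2\gamma(\sigma)\le\sum_jp_j(n-p_j)$, where $p_j$ is the remainder of
$\sigma_j(x)-\sigma_{j-1}(x)$ modulo $n$. This is the value of the admissible
sequence obtained by taking $\nu=p_0$.

Suppose now that $\ell\ge1$. Apply Lemma~\ref{lemmark} to the terms $j\le\ell$
of~(\ref{sumwr}), and Lemma~\ref{lemwr} to the others. All the bounds are
averages over $x<n$, so that for some $x$,
\begin{equation}
\label{col}
-2\gamma(\sigma)\le\sum_{j\le\ell}\Psi(p_j,c_j)+\sum_{j>\ell}p_j(n-p_j).
\end{equation}
Here $c_j\equiv\sigma_j(n)-\sigma_{j-1}(n)\pmod N$ and
$p_j\equiv\sigma'_j(x)-\sigma'_{j-1}(x)+c_j\pmod n$, with $c_j=0$ for $j>\ell$.
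Therefore $\sum c_j\equiv0\pmod N$ and $\sum p_j\equiv\sum c_j\pmod n$. The
sequence $(p;\nu)$ with $\nu=\sum_{j\le\ell}(p_j-c_j)$ is thus admissible. If
$\Psi(p_j,c_j)=p_j(N-p_j)-|p_j-c_j|$ for all $j\le\ell$, its value is at least the
right-hand side of~(\ref{col}), and we are done.

Otherwise, some $\Psi(p_j,c_j)$ is equal to $n$. With $A=\lfloor N^2/4\rfloor$
and $B=\lfloor n^2/4\rfloor$, we then have
$-2\gamma(\sigma)\le n+\ell A+(d-\ell-1)B$. Both $M$ and $2\gamma(\sigma)$ are
even. For the latter, $\Wr(\alpha,\beta)$ has the parity of the number of
inversions of the word in~(\ref{defwr}), which is that of
$\inv(\alpha)+\inv(\beta)$, and each $\sigma_j$ occurs twice in~(\ref{sumwr}). It
is therefore sufficient to prove that
\begin{equation}
\label{crude}
M\ge n-1+\ell A+(d-\ell-1)B.
\end{equation}
Giving the entries $\lfloor n_j/2\rfloor$ and $\lceil n_j/2\rceil$ to two indices
of the same range does not affect~(\ref{adm}), and contributes $2A$ or $2B$. So
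we are left with four cases, according to the cardinalities of the ranges.
\begin{equation*}
\begin{array}{|c||c|c|c|}
\hline
\text{ranges}&p&\nu&\text{value}\\
\hline\hline
2,0&\lfloor N/2\rfloor,\ \lceil N/2\rceil&0&2A\\
3,0&1,\ \lfloor n/2\rfloor,\ \lceil n/2\rceil&0&2n+2B\\
1,1&\lfloor n/2\rfloor,\ \lceil n/2\rceil&p_0&2B\\
2,1&\lfloor\frac{n+4}3\rfloor,\ \lfloor\frac{n+3}3\rfloor,\
\lfloor\frac{n-1}3\rfloor&-p_2&2\lfloor(n+2)^2/3\rfloor-2N\\[1mm]
\hline
\end{array}
\end{equation*}
In the first three cases, (\ref{crude}) follows from $A\ge n$,
$A-B=\lceil n/2\rceil$ and $B\ge n-1$ respectively. In the last one, the value is
at least $\frac23n(n+1)$, which exceeds $n-1+A+B$ by $\frac16(n-2)(n-3)\ge0$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A basis of polynomials without poles}
\label{secbases}

Let $v$ be the $\Phi_d$-adic valuation of $\Q(t)$, and $\OO$ its valuation ring.
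For $m\ne0$, we have $v(1-t^m)=\chi(d\,|\,m)$. The operators $T_i^{\pm1}$,
$Y_i^{\pm1}$ and $\Omega$ preserve $\OO[x]$. We write $\gamma(\mu)$ for
$\gamma(\Std(\mu))$, and $\lambda\sim\mu$ if $\Std(\lambda)$ and $\Std(\mu)$ have
the same colors. The \emph{weight} of a term $cE_\lambda$ is
$v(c)+\gamma(\lambda)$.

\begin{theorem}
\label{thB}
For every $\mu\in\N^L$, there is a homogeneous polynomial $B_\mu\in\OO[x]$ of the
form
\begin{equation}
\label{eqB}
B_\mu=E_\mu+\sum_{\lambda\sim\mu,\ \len(\lambda)<\len(\mu)}c_\lambda E_\lambda,
\end{equation}
in which all terms have weight at least $\gamma(\mu)$.
\end{theorem}

\Proof
We set $B_0=1$, and follow a sequence of moves from $0$ to $\mu$.

For the first kind of move, take $B_{\mu^+}=\Omega B_\mu$. When the last letter
$a$ of a permutation is brought to the front, $2\gamma$ increases by
\begin{equation}
\sum_{b<a}C(a,b)-\sum_{b>a}C(a,b)
=\langle{\bf u}_a-{\bf u}_{a+1},\,
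{\bf u}_0-{\bf u}_a-{\bf u}_{a+1}+{\bf u}_L\rangle,
\end{equation}
which depends only on the color of $a$. So all the weights in~(\ref{eqB}) are
shifted by the same amount, and the lengths are unchanged.

Let now $\mu_i>\mu_{i+1}$. For a term $E_\lambda$ of~(\ref{eqB}), let
$w=\Std(\lambda)$ and $m=w_i-w_{i+1}$. The residue of $m$ and the number
$C=C(w_i,w_{i+1})$ do not depend on the term. If $m>0$, the
operator~(\ref{inter}) suppresses an inversion, and lowers the weight by $C/2$.
If $m=-1$, it kills the term. If $m<-1$, it creates an inversion and a factor of
valuation
\begin{equation}
\label{valC}
\chi(d\,|\,m-1)+\chi(d\,|\,m+1)-2\chi(d\,|\,m)=-C,
\end{equation}
so that the weight is again lowered by $C/2$. There are two cases.

If $d\nmid m$, apply the operator~(\ref{inter}) to each term, and call
$B_{s_i\mu}$ the result. It is equal to $T_iB_\mu+(1-t)(1-Z)^{-1}B_\mu$, where
$Z=Y_iY_{i+1}^{-1}$ acts on the span of the terms of $B_\mu$. On this space, $Z$
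is annihilated by a product of factors $Z-t^m$ with $d\nmid m$, whose value at
$Z=1$ is a unit of $\OO$. Hence $(1-Z)^{-1}$ is a polynomial in $Z$ over $\OO$,
and $B_{s_i\mu}\in\OO[x]$.

If $d\,|\,m$, take $B_{s_i\mu}=T_iB_\mu$. Besides the terms above, each
$cE_\lambda$ now produces $-\frac{1-t}{1-t^m}\,cE_\lambda$. Here
$\lambda\sim s_i\mu$, and the weight has been lowered by $1=C/2$.

In both cases $E_{s_i\mu}$ appears with coefficient $1$, and all other terms have
length at most $\len(\mu)$.
\qed

\begin{corollary}
\label{corint}
Let $\gamma^*$ be the maximum of $\gamma$ on the permutations having the same
colors as $\Std(\mu)$. If $cE_\mu$ has weight at least $\gamma^*$, then
$cE_\mu\in\OO[x]$. In particular, $\Phi_d^{M/2}E_\delta\in\OO[x]$, and
$2\epsilon_d\le M$.
\end{corollary}

\Proof
We have $v(c)\ge0$, so that $cB_\mu\in\OO[x]$. The terms of $cB_\mu-cE_\mu$ have
the same colors, a smaller length, and weight at least $\gamma^*$. They lie in
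$\OO[x]$ by induction on the length.

If $w$ has the same colors as $\delta$, its mirror image $\sigma$ is
color-preserving, and $\gamma(w)-\gamma(\delta)=-\gamma(\sigma)\le M/2$ by
Theorem~\ref{thineq}. The last assertion then follows from~(\ref{asep}).
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A quotient of the polynomial ring}

It remains to show that a pole of this order is still present after setting all
the $x_i$ equal to $1$. Let $V$ be the quotient of $\Q(t)[x]$ by the ideal
generated by the $e_K-\binom LK$, $1\le K\le L$, and let $\Lambda\subset V$ be the
image of $\OO[x]$. The $T_i$ and $\Omega$ act on $V$ and preserve $\Lambda$.

\subsection{Bases of the quotient}

For $w\in\SG_L$, let $\mu(w)$ be the smallest vector with standardization $w$.
Let $\overline E_w$ and $\overline B_w$ be the images in $V$ of $E_{\mu(w)}$ and
$B_{\mu(w)}$. Note that $\mu(\delta)=\delta$.

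\begin{lemma}
\label{lemlat}
We have $\Phi_d^{\epsilon_d}\,\overline E_\delta\in\Lambda$.
\end{lemma}

\Proof
In the variables $z_i=x_i-1$, the ring $V$ is the coinvariant algebra of the
symmetric group. The Schubert polynomials $X_h(z)$, $h\in\SG_L$, form an
$\OO$-basis of $\Lambda$, with $\deg X_h=\inv(h)$ and
$\partial_gX_h=\chi(g=h)$ when $\inv(g)=\inv(h)$ \cite{Mac}. By~(\ref{defT}), the
operator $T_i-(1-t)\partial_i$ preserves the degree in $z$. So the matrix of the
values of the $T_gX_h$ at $z=0$ is triangular, with the units $(1-t)^{\inv(g)}$ on
the diagonal. Hence $f\in V$ belongs to $\Lambda$ iff all the
$(T_gf)(1,\dots,1)$ belong to $\OO$, and we conclude by~(\ref{asep}).
\qed

Any $\mu$ with standardization $w$ is obtained from $\mu(w)$ by a unique multiset
of operations $\mu\mapsto\mu^{(K)}$. By~(\ref{fact}), the image of $E_\mu$ in $V$
is a positive integer multiple of $\overline E_w$. Thus, the formulas for
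$\Omega$ and $T_i$ in~(\ref{eigen}) and~(\ref{inter}) hold for the
$\overline E_w$, up to nonzero rational factors on the right-hand sides. These
factors are units of $\OO$.

\begin{lemma}
\label{lembasis}
The $\overline B_w$ form an $\OO$-basis of $\Lambda$. Their expansion on the
$\overline E_w$ is unitriangular, and only relates words having the same colors.
\end{lemma}

\Proof
By~(\ref{tri}), (\ref{fact}) and~(\ref{eqB}), a product
$e_{K_1}\cdots e_{K_r}B_{\mu(w)}$ is equal to $x^\mu$ plus monomials of smaller
length, where $\mu$ results from $\mu(w)$ by the operations $K_1,\dots,K_r$. These
products therefore form an $\OO$-basis of $\OO[x]$. In other words, the
$B_{\mu(w)}$ form a basis of $\OO[x]$ over $\OO[e_1,\dots,e_L]$, whence the first
assertion. The second one follows from~(\ref{eqB}), if we order the words by
$\len(\mu(w))$, since $\len(\mu(\Std\lambda))\le\len(\lambda)$.
\qed

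\subsection{Gathering the colors}

Let us say that a word is \emph{gathered} if the letters of each color occupy
consecutive positions.

\begin{lemma}
\label{lemgath}
Let $w\in\SG_L$ be gathered, and let $\iota(w)$ be the number of pairs of letters
of the same color which appear in increasing order. If
$c\,\overline E_w\in\Lambda$, then $v(c)\ge\iota(w)$.
\end{lemma}

\Proof
Let $G$ be the Young subgroup permuting the positions within each color, and let
$u$ be obtained from $w$ by sorting each color in decreasing order. The words
$w'$ having the same colors as $w$ form the $G$-orbit of $u$. Let $V'$ be the
span of the corresponding $\overline E_{w'}$. By Lemma~\ref{lembasis}, the
$\overline B_{w'}$ form an $\OO$-basis of $\Lambda\cap V'$. Since
$\gamma(w')=\gamma(u)-\iota(w')$, Corollary~\ref{corint} shows that
$\overline E_u\in\Lambda$.

Each $w'$ is reached from $u$ by $\iota(w')$ exchanges of a descent, which form a
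reduced word of the corresponding $g\in G$. By~(\ref{inter}), we have, up to a
nonzero rational factor,
\begin{equation}
\label{prodinter}
\overline E_{w'}=\prod\Bigl(T_i+\frac{1-t}{1-t^m}\Bigr)\,\overline E_u,
\end{equation}
with $\iota(w')$ factors, in which all the $m$ are positive multiples of $d$.
This is $T_g\overline E_u$ plus terms indexed by shorter elements of $G$. So the
vectors $T_g\overline E_u$, $g\in G$, form a basis of $V'$, whose determinant with
respect to the $\overline B_{w'}$ is a nonzero rational number. As they lie in
$\Lambda$, they form an $\OO$-basis of $\Lambda\cap V'$.

The linear form $\theta$ defined on $V'$ by
$\theta(T_g\overline E_u)=t^{\inv(g)}$ thus maps $\Lambda\cap V'$ to $\OO$, and
satisfies $\theta\circ T_i=t\,\theta$ for $s_i\in G$. Each factor
of~(\ref{prodinter}) multiplies $\theta$ by $(1-t^{m+1})/(1-t^m)$, which has
valuation $-1$. Hence $v(\theta(\overline E_w))=-\iota(w)$.
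\qed

Let $m_j$ be the number of letters of color $j$, that is, $N$ for $0\le j<\ell$
and $n$ for $\ell\le j<d$. Choose integers $0\le r_j\le m_j$, and set
$k_j=j+dr_j$. For each $j$ modulo $d$, name $a$ and $b$ the two colors $j-1$ and
$j$ in such a way that $k_a<k_b$. Then $r_a\le r_b$, and we define
\begin{equation}
\label{defh}
\begin{split}
h_j&=r_a(m_a-r_a)+r_b(m_b-r_b)-2r_a(m_b-r_b)\\
&=(r_b-r_a)(m_b-r_b+r_a)+r_a(m_a-m_b).
\end{split}
\end{equation}

\begin{theorem}
\label{thlow}
For any choice of the $r_j$, we have $2\epsilon_d\ge h_0+\dots+h_{d-1}$.
Consequently, $2\epsilon_d\ge M$.
\end{theorem}

\Proof
List the colors by decreasing $k_j$. If $j$ is the $i$th color in this list, let
$U_i$ be the decreasing word on its $m_j-r_j$ letters $\ge k_j$, and $R_i$ the
decreasing word on its $r_j$ other letters. Transform $\delta$ in three steps:
\begin{equation}
\begin{split}
\delta&\longrightarrow U_1\cdots U_d\,R_1\cdots R_d
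\longrightarrow R_1\cdots R_d\,U_1\cdots U_d\\
&\longrightarrow w=R_1U_1\,R_2U_2\cdots R_dU_d.
\end{split}
\end{equation}
The second step is performed by a power of $\Omega$. The other two are performed
by shortest sequences of exchanges of adjacent letters. These letters have
different colors, so that the corresponding operators~(\ref{inter}) preserve
$\Lambda$.

The first step exchanges only descents, and produces no coefficient. The third
one exchanges each letter $y$ of $R_{i'}$ with each letter $z$ of $U_i$, for
$i<i'$. By the choice of the order, $z-y>d$. The coefficient produced is thus
nonzero, and by~(\ref{valC}) its valuation is $-C(y,z)$, which is the number of
$j$ modulo $d$ such that the two colors are $j-1$ and $j$. Starting from
Lemma~\ref{lemlat}, we obtain $c\,\overline E_w\in\Lambda$ with
\begin{equation}
v(c)=\epsilon_d+\sum_jr_a(m_b-r_b),
\end{equation}
where $a$ and $b$ depend on $j$ as in~(\ref{defh}). The word $w$ is gathered, and
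$\iota(w)=\sum_jr_j(m_j-r_j)$. Lemma~\ref{lemgath} now gives the first assertion.

Let $(p;\nu)$ be an admissible sequence of value $M$. Replacing if necessary
$p_j$ by $n_j-p_j$ and $\nu$ by $-\nu$, we can assume that $\nu\ge0$. If
$\nu\ge n$, replacing $\nu$ by $\nu-n$ and $p_0$ by $p_0+1$ modulo $N$ preserves
admissibility, and does not decrease the value. So we can assume that
$0\le\nu<n$. Take the remainders
\begin{equation}
r_j=
\begin{cases}
p_0+\dots+p_j\bmod N&\text{if $j<\ell$},\\
\nu+p_{\ell+1}+\dots+p_j\bmod n&\text{if $j\ge\ell$},
\end{cases}
\end{equation}
so that $r_\ell=\nu$ and $r_{d-1}=0$. For $j\ne0,\ell$, Equation~(\ref{defh})
gives $h_j=p_j(n_j-p_j)$. If $\ell=0$, it gives
$h_0=\nu(n-\nu)=p_0(N-p_0)-\nu$. If $\ell\ge1$, it gives $h_0=p_0(N-p_0)$, and,
since $u=|r_{\ell-1}-\nu|$ is congruent to $\pm p_\ell$ modulo $N$,
\begin{equation}
h_\ell=
\begin{cases}
u(N-u)-\nu=p_\ell(N-p_\ell)-\nu&\text{if $r_{\ell-1}>\nu$},\\
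u(n-u)+r_{\ell-1}\ge p_\ell(N-p_\ell)-\nu&\text{if $r_{\ell-1}\le\nu$}.
\end{cases}
\end{equation}
In all cases, $\sum_jh_j\ge M$.
\qed

\begin{example}
{\rm
Let $L=7$, $d=2$ and $(r_0,r_1)=(2,0)$. Then $U_1=64$, $U_2=531$, $R_1=20$, and
$R_2$ is empty. The first two steps are
\begin{equation}
6543210\longrightarrow 64\,531\,20\longrightarrow 2064\,531,
\end{equation}
and the third one is void. The factor $2064$ has four increasing pairs, so that
$(1+t)^4$ divides $D_7$, whereas it does not divide $[6]_t!$.
}
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The least common denominator}

By Corollary~\ref{corint} and Theorem~\ref{thlow}, we have $2\epsilon_d=M$, and
the bound of Theorem~\ref{thineq} is attained. Evaluating $M$, we arrive at our
main result.

\begin{theorem}
\label{main}
The least common denominator of the stationary probabilities of the exclusion
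process with $L$ distinct particles on a ring of $L$ sites is
\begin{equation}
D_L=\prod_{K=1}^{L-1}\binom LK\ \prod_{d=2}^{L-1}\Phi_d(t)^{\epsilon_d},
\end{equation}
where, writing $L=nd+\ell$ with $0\le\ell<d$,
\begin{equation}
\label{eps}
2\epsilon_d=(\ell+1)\Bigl\lfloor\frac{(n+1)^2}4\Bigr\rfloor
+(d-\ell-1)\Bigl\lfloor\frac{n^2}4\Bigr\rfloor-\Delta.
\end{equation}
For $d$ even, $\Delta=0$ if $\ell$ is odd, and $\Delta=\lceil n/2\rceil$ if $\ell$
is even. For $d$ odd, let $(s,2g)$ be $(n+1,d-\ell-1)$ if $\ell$ is even, and
$(n,\ell+1)$ if $\ell$ is odd. Then
\begin{equation}
\label{Delta}
\Delta=\frac s2\,\chi(\text{$s$ is even})
+\sum_{k\ge1,\ k\equiv s\ ({\rm mod}\ 2)}(s+2g-kd)_+.
\end{equation}
\end{theorem}

\Proof
Put $\xi_j=p_j-n_j/2$. We have to show that $\Delta$ is the least \emph{cost}
$\sum_j\lfloor\xi_j^2\rfloor+|\nu|$ of an admissible sequence. The signs of the
$\xi_j$ can be reversed in either range without changing the cost. So we can
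read~(\ref{adm}) as follows: on a range of modulus $s$, the sum of the $\xi_j$ is
congruent modulo $s$ to $\pm\nu$ if the cardinality is even, and to $s/2\pm\nu$ if
it is odd.

If both cardinalities are even, the cost can be $0$. Suppose that both are odd.
The even modulus is $2h$, with $h=\lceil n/2\rceil$, and on its range
$\sum\xi_j^2\ge|\sum\xi_j|\ge h-|\nu|$. The cost is thus at least $h$. This is
attained by the third line of the table following~(\ref{crude}), completed by
pairs as explained there. This settles the case of even $d$.

Let $d$ be odd. One range has cardinality $d-2g$ and modulus $s$, and the other
has cardinality $2g$ and modulus $s'=s\pm1$. Let $\phi(X)$ and $\psi(X)$ be the
least values of $\sum\lfloor\xi_j^2\rfloor$ on these two ranges when
$\sum\xi_j=\pm X$. They are attained when the $\xi_j$ differ by at most one. As
$X\ge0$ increases by steps of one, the increments for a range of $m$ elements are
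$1,3,5,\dots$, each repeated $m$ times, if the modulus is even. If it is odd, they
are $\lfloor m/2\rfloor$ zeros followed by $2,4,6,\dots$, each repeated $m$ times.
We claim that the least cost is
\begin{equation}
\label{miny}
\min_{0\le y\le s/2}\ \bigl(\phi(s/2-y)+\psi(y)+y\bigr),
\end{equation}
where $y$ is an integer, equal to $0$ if $g=0$.

These costs are attained with $|\nu|=y$. Conversely, given an admissible
sequence, write $|\nu|=is'\pm y$, with $i\ge0$ and $0\le y\le s'/2$. Then
$|\nu|\ge y+i(s'-2y)$, and the second range costs at least $\psi(y)$. If
$y>s/2$, then $y=(s+1)/2$, and the cost already exceeds the term of~(\ref{miny})
indexed by $y-1$. Otherwise, the sum on the first range is at least $s/2-y-i$ in
absolute value, and the increments of $\phi$ below $s/2-y$ are at most
$s-2y-1\le s'-2y$. So the first range costs at least $\phi(s/2-y)-i(s'-2y)$,
which proves the claim.

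By convexity, (\ref{miny}) is the sum of the $\lfloor s/2\rfloor$ smallest
increments of the two functions $\phi$ and $y\mapsto\psi(y)+y$ taken together. For
even $s$, these increments are $d-g$ ones followed by $3,5,\dots$, each repeated
$d$ times. For odd $s$, they are $(d-2g-1)/2$ zeros followed by $2,4,\dots$, each
repeated $d$ times. Summing them gives~(\ref{Delta}).
\qed

\begin{corollary}
Let $h=\lceil L/2\rceil$. Then
\begin{equation}
\prod_{d\text{ even}}\Phi_d(t)^{\epsilon_d}=\prod_{k=1}^{h-1}(1+t^k)^{h-k},
\qquad\text{and}\qquad
\deg D_L=\frac{L^3}{16}+O(L^2).
\end{equation}
\end{corollary}

\Proof
In an arithmetic progression of $m$ terms with difference $d$, there are
$\lfloor m^2/4\rfloor$ pairs whose difference is an odd multiple of $d$. For even
$d$, Equation~(\ref{eps}) reads
$\epsilon_d=\sum_{j\text{ even}}\lfloor m_j^2/4\rfloor$, and thus counts such
pairs among $0,2,\dots,2h-2$. The first formula follows, since $\Phi_d$ divides
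$1+t^k$ iff $2k$ is an odd multiple of $d$.

For any $d$, the number $2\epsilon_d+\Delta$ counts such pairs among
$0,1,\dots,L$. Let $\varphi$ be Euler's function. The sum of $\varphi(d)$ over the
$d\ge2$ such that $k/d$ is an odd integer is $k-1$ for odd $k$, and $k/2$ for even
$k$. Multiplying by $L+1-k$ and summing over $k$, we get
$\sum_d\varphi(d)(2\epsilon_d+\Delta)=L^3/8+O(L^2)$. Finally,
$\Delta=O(n+n^2/d)$, so that $\sum_d\varphi(d)\Delta=O(L^2)$.
\qed

\begin{note}
{\rm
By Corollary~\ref{corint}, $D_L/b_L$ is also the least common denominator in
$\Q[t]$ of the coefficients of the polynomial $E_\delta$. No cancellation comes
from setting the variables equal to $1$ in~(\ref{asep}).
}
\end{note}

\begin{note}
{\rm
By projection, $D_L$ is the least denominator valid for all multi-type systems on
a ring of $L$ sites at once. A given system with repeated types may have a smaller
one, which is not determined here.
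}
\end{note}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tables}

\subsection{Exponents $\epsilon_d$}

The table lists the exponents given by Theorem~\ref{main} for $L\le10$. Its last
two columns compare the degree of $D_L$ with the degree $\binom L3$
of~(\ref{martin}).
\begin{equation}
\begin{array}{|c||c|c|c|c|c|c|c|c||c|c|}
\hline
L\backslash d&2&3&4&5&6&7&8&9&\deg D_L&\binom L3\\[1mm]
\hline\hline
3 &1& & & & & & & &1&1\\
4 &1&1& & & & & & &3&4\\
5 &2&1&1& & & & & &6&10\\
6 &2&1&1&1& & & & &10&20\\
7 &4&2&2&1&1& & & &18&35\\
8 &4&3&2&2&1&1& & &30&56\\
9 &6&3&3&2&2&1&1& &40&84\\
10&6&4&3&2&2&2&1&1&54&120\\
\hline
\end{array}
\end{equation}

\subsection{Denominators $D_L$}

In terms of $t$-factorials, the first denominators are
\begin{equation}
\begin{gathered}
D_3=9\,[2]_t!,\qquad D_4=96\,[3]_t!,\qquad D_5=2500\,[4]_t!,\\
D_6=162000\,[5]_t!,\qquad D_7=26471025\,[4]_t\,[6]_t!\,.
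\end{gathered}
\end{equation}
The value of $D_4$ agrees with the probabilities displayed in \cite{Mar}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
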